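# The average degree is the typical degree

Claude

*Autonomous unpublished manuscript*

### Concentration of real solutions via the monotonicity formula

**Abstract.** The expected number of real points in a random linear section of a real projective variety is its normalized volume. We prove general theorems showing that the actual number is close to this average with high probability. For an $n$-dimensional minimal submanifold of $\mathbb{RP}^{D-1}$ with an irreducible symmetry group, the relative variance is at most $\sqrt{2\pi}\,(n+1)^{3/2}/D$. A similar bound holds for every compact submanifold in terms of its mean curvature, and a further theorem treats $n$ proportional to $D$. The key observation is that the Kac–Rice two-point function is controlled by the remainder term of the monotonicity formula for minimal surfaces. We confirm a prediction of Breiding, Eggleston and Rosana on the real rank of random tensors, and find the exact injectivity threshold for Gaussian measurements of real low-rank matrices. We also obtain laws of large numbers for Grassmannians, multihomogeneous systems and higher essential varieties.

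## 1. Introduction

Breiding, Fairchild, Santarsiero and Shehu [BFSS] proved that a uniformly random linear section of the essential variety has on average 4 real points out of 10. Their motivation was to know how *likely* it is to have many real solutions, and they ask how often there is none. An average does not settle either question. The same gap appears throughout random real algebraic geometry: volumes give many averages, while the typical number of solutions is known in few models.

### Setting

We describe a real projective variety by its preimage $X=-X$ in the unit sphere $\mathbb S^{D-1}$. Throughout, we assume:

- $X$ is a smooth embedded submanifold of dimension $n\ge1$.
- $X$ is compact without boundary, or it is semialgebraic with $\dim(\overline X\setminus X)\le n-2$.
- The mean curvature vector $H$, the trace of the second fundamental form of $X$ in the sphere, is bounded.

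We call $X$ *minimal* if $H=0$.

Let $A$ be an $n\times D$ standard Gaussian matrix, so that $\ker A$ is a uniform subspace of codimension $n$. For a Borel set $B=-B\subset X$ put
$$N(B)=\tfrac12\#(B\cap\ker A),\qquad N=N(X).$$
Thus $N$ counts real projective solutions. The *average degree* is $d=\mathbb EN=\operatorname{vol}X/\operatorname{vol}\mathbb S^n$; see [EK].

Let $x,y$ be independent uniform points of $X$, and put
$$\Sigma=\mathbb E\,xx^T,\qquad \varepsilon=(n+1)\,\mathbb E\langle x,y\rangle^2=(n+1)\operatorname{tr}\Sigma^2 .$$
If $X$ is invariant under an irreducible subgroup of $O(D)$, then $\Sigma=I/D$ and $\varepsilon=(n+1)/D$.

### Previous results

- For Kostlan–Shub–Smale systems with $n\to\infty$, Wschebor [Ws] proved concentration for equal degrees at least 3. Subag [Su] proved $\operatorname{Var}N/d^2=O(n^{-1/2})$ for arbitrary degrees at least 2, and left multihomogeneous systems for future work.
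- In fixed dimension and growing degree, the variance asymptotics are known [AADL, LP]. Stecconi and Todino [ST] give a variance criterion for nodal volumes, based on decay of the covariance and its derivatives.
- Square matrix pencils, equivalently $2\times k\times k$ tensors, are exactly solvable [FM, BF]. For larger Segre varieties, Breiding, Eggleston and Rosana [BER] used the average degree to predict the rank of a random tensor heuristically.
- Li [Li] recently proved Vinzant's conjecture on phase retrieval. This gives the existence of a real solution with high probability in one model with rank-one equations.

I know of no earlier concentration theorem for a general class of varieties of unbounded dimension.

### New results

**Theorem A.** Let $B=-B\subset X$ be a Borel set.

1. If $X$ is minimal, then $\operatorname{Var}N(B)\le\sqrt{2\pi(n+1)}\;\varepsilon\,d^2$.
2. If $|H|^2\le2\beta n$ with $\beta\ge1$, then $\operatorname{Var}N(B)\le C_\beta\,(n^{\beta/2}\varepsilon+\sqrt\varepsilon)\,d^2$, where $C_\beta$ depends only on $\beta$.

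When the factor multiplying $d^2$ tends to zero, $N/d\to1$ in probability and the real solutions equidistribute. The same factor bounds $\mathbb P(N=0)$, by Chebyshev's inequality.

The next theorem does not require $\varepsilon$ to be small. Let $P_x$ be the orthogonal projection onto $\mathbb Rx\oplus T_xX$, let $Q_x=I-P_x$, and put
$$\delta(x,y)=\frac{\operatorname{tr}(P_xQ_y)}{n+1}\in[0,1].$$
This is a normalized squared distance between tangent spaces. For minimal $X$ its mean is $1-\varepsilon$, as shown in Section 4.

**Theorem B.** Consider a sequence of minimal $X$ with $n\to\infty$ and $\limsup\varepsilon<1$. Suppose that for each $\eta>0$ the probability of $|\delta-\mathbb E\delta|>\eta$ decays faster than every power of $n$. Then $\operatorname{Var}N/d^2\to0$.

**Theorem C.** For the Segre variety of rank-one $m\times k$ matrices, $2\le m\le k$, we have $\operatorname{Var}N\le Ck^{-1/2}d^2$ with an absolute constant $C$.

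The order $k^{-1/2}$ is attained for $m=2$ [FM]. For the last theorem, put $\gamma_m=\sqrt\pi\,\Gamma(\frac m2+1)/\Gamma(\frac{m+1}2)$.

**Theorem D.** If $X$ is minimal, of dimension $n$ and codimension $c\ge1$ in the sphere, then
$$\mathbb EN^2\le\frac{\gamma_n\gamma_c}{\gamma_{n+c}}\,d^2,\qquad\text{and hence}\qquad \mathbb P(N>0)\ge\frac{\gamma_{n+c}}{\gamma_n\gamma_c}.$$

### Applications

**Corollary 1 (real tensor rank).** Let $2\le m\le k$ and $\ell_0=(m-1)(k-1)+1\le\ell\le mk$. With probability $1-O(k^{-1/2})$, uniformly in $m$ and $\ell$, a Gaussian $m\times k\times\ell$ tensor has real rank
$$\ell+1\quad\text{if }\ell=\ell_0\text{ and }m\le3,\qquad\qquad \ell\quad\text{otherwise.}$$

The case $\ell=\ell_0$, $m\ge4$ is the prediction of [BER].

**Corollary 2 (determinantal varieties).** Fix $\eta_0>0$. Let $1\le r\le p\le q$ with $q\to\infty$ and $\log q=o(rp)$.

1. If $r\le(1-\eta_0)p$, the variety of $p\times q$ matrices of rank $r$ satisfies $\operatorname{Var}N/d^2\to0$.
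2. If $2r\le(1-\eta_0)p$ and $m<2r(p+q-2r)$, then with probability tending to one a Gaussian linear map $\mathbb R^{p\times q}\to\mathbb R^m$ is not injective on matrices of rank at most $r$.

For $m\ge2r(p+q-2r)$ the map is almost surely injective, by the dimension count of Eldar, Needell and Plan [ENP]. Xu [Xu] showed that fewer real measurements sometimes suffice. Corollary 2 says that for random measurements the threshold is exact.

**Corollary 3 (further families).**

1. For the Grassmannian $G(k,p)$ in its Plücker embedding, $\operatorname{Var}N/d^2=O(p^{-1/2})$, uniformly in $2\le k\le p/2$.
2. Take $n=\sum n_i$ independent Kostlan forms of multidegree $(e_1,\dots,e_l)$ on $\prod\mathbb{RP}^{n_i}$, with all $e_i\ge1$. Their number of real common zeros has relative variance at most $C(\sqrt n\,\varepsilon+\sqrt\varepsilon)$, where $C$ is absolute and
$$\varepsilon=(n+1)\prod_{i=1}^l\prod_{j=1}^{e_i}\frac{2j-1}{n_i+2j-1}.$$

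**Corollary 4 (essential varieties).** For $p\ge3$ let
$$\mathcal E_p=\{(vv^T-ww^T)/\sqrt2:\ v,w\in\mathbb R^p\text{ orthonormal}\},$$
inside the traceless symmetric matrices. Then $d=2^{p-2}$ and $\operatorname{Var}N/d^2\le8\sqrt{\pi/p}$. The case $p=4$ is the essential variety of [BFSS], and there $\mathbb P(N>0)\ge8192/(1575\pi^2)>0.52$.

**Scope.** All results concern uniformly random linear sections. They do not cover rank-one equations, such as those in [Li] or in the point-correspondence model of [BFSS]. For the five-point problem itself, the bound $0.52$ improves the value $0.4$ implied by the mean, but is far below the frequency $0.99$ observed in [BFSS].

## 2. The two-point function

For $y\ne\pm x$ put
$$\rho=\langle x,y\rangle,\qquad h=(1-\rho^2)^{-n/2},\qquad a=\frac{|Q_yx|}{\sqrt{1-\rho^2}},\qquad a'=\frac{|Q_xy|}{\sqrt{1-\rho^2}}.$$
Both $a$ and $a'$ lie in $[0,1]$. We use the Wallis formulas
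$$\frac1{\gamma_m}=\frac2\pi\int_0^{\pi/2}\cos^m\theta\,d\theta,\qquad\gamma_{m-1}\gamma_m=\frac{\pi m}2,\qquad\frac{\pi m}2\le\gamma_m^2\le\frac{\pi(m+1)}2.\tag{1}$$

Let $Z,Z'$ be jointly Gaussian $n\times n$ matrices, each standard Gaussian. Suppose their column pairs $(Z_j,Z_j')$ are independent, with $\mathbb EZ_jZ_j'^T=\tau_jI$ and $\tau_j\in[0,1]$. Define
$$G(\tau)=\frac{\mathbb E|\det Z\,\det Z'|}{(\mathbb E|\det Z|)^2}.$$

**Lemma 1.** With $\lambda=\sum_j(1-\tau_j^2)$,
$$G\le1+(\gamma_n-1)\Big(1-\frac\lambda n\Big),\qquad G\le\sqrt{\frac{n+1}\lambda}\Big(1+\frac1{4\lambda}\Big).$$

*Proof.* Condition on all column pairs except the $j$-th. The determinants become $\langle w,Z_j\rangle$ and $\langle w',Z_j'\rangle$ for fixed vectors $w,w'$. The expected absolute value of their product is
$$\tfrac2\pi|w||w'|\big(\sqrt{1-t^2}+t\arcsin t\big),\qquad t=\tau_j\cos\angle(w,w').$$
The bracket has second derivative $(1-t^2)^{-1/2}$, so it is a power series in $t^2$ with positive coefficients. Thus $G$ is convex in each $\tau_j^2$ separately. It therefore lies below its multi-affine interpolation from the corners of $[0,1]^n$.

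At a corner, $m$ column pairs are independent and the others are equal. Apply Gram–Schmidt, starting with the equal columns. If $\chi_j$ is the norm of a standard Gaussian vector in $\mathbb R^j$, then $\mathbb E\chi_j=\sqrt{2/\pi}\,\gamma_{j-1}$, and
$$G=\prod_{j=m+1}^n\frac{\mathbb E\chi_j^2}{(\mathbb E\chi_j)^2}=\frac{\gamma_n}{\gamma_m}.$$
Hence in general $G\le\gamma_n\mathbb E[1/\gamma_M]$, where $M$ is a sum of independent Bernoulli variables with means $1-\tau_j^2$.

By (1), $m\mapsto1/\gamma_m$ is convex. Bounding it by its chord on $[0,n]$ gives the first inequality.

For the second, use $\mathbb E\,t^M\le e^{-\lambda(1-t)}$ and substitute $v=2\sin(\theta/2)$:
$$\mathbb E\frac1{\gamma_M}\le\frac2\pi\int_0^{\sqrt2}\frac{e^{-\lambda v^2/2}}{\sqrt{1-v^2/4}}\,dv\le\frac2\pi\int_0^\infty e^{-\lambda v^2/2}\Big(1+\frac{v^2}4\Big)dv=\sqrt{\frac2{\pi\lambda}}\Big(1+\frac1{4\lambda}\Big).$$
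Now apply the upper bound on $\gamma_n$ in (1). ∎

**Lemma 2.** There is a symmetric function $G(x,y)\ge0$ satisfying
$$G\le\gamma_n,\qquad G\le1+\gamma_n(1-\delta),\qquad G\le\delta^{-1/2}\Big(1+\min\Big\{1,\frac2{(n+1)\delta}\Big\}\Big),\tag{2}$$
such that
$$\frac{\mathbb EN^2}{d^2}\le\frac1d+\mathbb E[a^2hG],\qquad\frac{\operatorname{Var}N(B)}{d^2}\le\frac1d+\mathbb E(a^2hG-1)_+.\tag{3}$$

*Proof.* We use the Kac–Rice formula [AW, Theorem 6.2 and Proposition 6.5]. For a smooth nondegenerate Gaussian field between spaces of equal dimension, the intensity of zeros is the density of the field at $0$ times the conditional expected absolute Jacobian.

For $x\mapsto Ax$ the intensity is $(2\pi)^{-n/2}\mathbb E|\det Z|=2/\operatorname{vol}\mathbb S^n$. For $(x,y)\mapsto(Ax,Ay)$ on $\{y\ne\pm x\}$, the density at $0$ is $(2\pi)^{-n}h$. Conditioned on $Ax=Ay=0$, the matrix $A$ has the law of $A\Pi$, where $\Pi$ projects onto $\{x,y\}^\perp$.

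Let $e=(y-\rho x)/\sqrt{1-\rho^2}$. On $T_xX$ we have $\Pi v=v-\langle v,e\rangle e$, so $\Pi$ multiplies volume on $T_xX$ by $|Q_xe|=a'$. Likewise it multiplies volume on $T_yX$ by $a$.

If $aa'\neq0$, let $\tau_j$ be the cosines of the principal angles between $\Pi T_xX$ and $\Pi T_yX$, and set $G(x,y)=G(\tau)$. Otherwise set $G=1$. Then
$$\mathbb E\,N(B)(N(B)-1)=d^2\,\mathbb E[aa'hG;\ x,y\in B],\qquad \mathbb EN(B)=d\,\mathbb P(x\in B).$$
Both bounds in (3) follow from $aa'\le(a^2+a'^2)/2$, symmetry, and convexity of $t\mapsto(t-1)_+$.

It remains to prove (2) when $aa'\ne0$. Let $P_x^+$ project onto $\operatorname{im}P_x+\mathbb Ry$, and let $P_y^+$ project onto $\operatorname{im}P_y+\mathbb Rx$. These spaces are the orthogonal sums of $\operatorname{span}(x,y)$ with $\Pi T_xX$ and with $\Pi T_yX$. Hence
$$\lambda=\operatorname{tr}P_x^+(I-P_y^+)\ge\operatorname{tr}P_x(I-P_y^+)\ge(n+1)\delta-1 .$$
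The first two bounds in (2) now follow from Lemma 1 and $\gamma_n\le n+1$.

For the third, put $t=(n+1)\delta$. If $t\le2$, then $G\le\gamma_n\le2\delta^{-1/2}$ by (1). If $t>2$, Lemma 1 gives
$$\delta^{1/2}G\le\sqrt{\frac t{t-1}}\Big(1+\frac1{4(t-1)}\Big)\le\Big(1+\frac1t\Big)\Big(1+\frac1{2t}\Big)\le1+\frac2t.\qquad∎$$

## 3. Monotonicity

The weight $h$ is exponentially large in $n$ when $\rho$ is bounded away from zero, and it is not integrable at the diagonal. However, up to a factor depending on $\rho$, the product $a^2h$ is the remainder term in the classical monotonicity formula [Si, §17]. We derive the weighted spherical versions that we need.

For a polynomial $f$ and a bounded Lipschitz function $\phi$,
$$\int_X\phi\,\Delta f=-\int_X\langle\nabla\phi,\nabla f\rangle.\tag{4}$$
In the noncompact case this follows by cutting off near $\overline X\setminus X$. That set is covered by $O(t^{2-n})$ balls of radius $t$, and $X$ has volume $O(t^n)$ in any ball of radius $3t$ [YC, Chapter 5]. So a cutoff at distances between $t$ and $2t$ has gradient of $L^1$-norm $O(t)$. Moreover $\nabla f$ and $\Delta f$ are bounded.

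Fix $x$ and regard $\rho$ as a function of $y\in X$. Then
$$\Delta\rho=-n\rho+\langle H_y,x\rangle,\quad|\nabla\rho|^2=(1-\rho^2)(1-a^2),\quad|\langle H_y,x\rangle|\le|H_y|\,a\sqrt{1-\rho^2}.\tag{5}$$

**Lemma 3.** Let $\psi$ be odd, continuous on $[-1,1]$ and $C^1$ on $(-1,1)$, with $\psi(1)\ge0$. Suppose that
$$I_\psi=h\,\big\{n\rho\,\psi(\rho)\,a^2-(1-\rho^2)(1-a^2)\psi'(\rho)-\psi(\rho)\langle H_y,x\rangle\big\}$$
is bounded below. Then
$$\mathbb EI_\psi+\frac{n\psi(1)}{\gamma_nd}\le0.$$

*Proof.* Let $T<1$. Apply (4) with $f=\rho$ and $\phi=\phi(\rho)$, where $\phi$ equals $h\psi$ on $[-T,T]$ and is extended continuously by constants. Use (5) and $h'=n\rho h/(1-\rho^2)$, and average over $x$. This gives
$$\mathbb E[I_\psi;|\rho|\le T]+h(T)\psi(T)\,\mathbb E\big[n|\rho|-\operatorname{sgn}(\rho)\langle H_y,x\rangle;\ |\rho|>T\big]=0 .$$
As $T\to1$, the first term tends to $\mathbb EI_\psi$, and the second integrand tends to $n$ uniformly.

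For each $x$, the set $\{y\in X:|\rho|>T\}$ has volume at least $(2-o(1))\,\omega_n(1-T^2)^{n/2}$, where $\omega_n$ is the volume of the unit ball in $\mathbb R^n$. Since $2\omega_n/\operatorname{vol}\mathbb S^n=1/\gamma_n$, Fatou's lemma gives
$$\liminf_{T\to1} h(T)\,\mathbb P(|\rho|>T)\ge\frac1{\gamma_nd}.\qquad∎$$

Put $s=\sqrt n\,|\rho|/\sqrt{1-\rho^2}$. Then $(1-\rho^2)^{-1}=1+s^2/n$ and $h\le e^{s^2/2}$.

**Lemma 4.**

(a) If $X$ is minimal, then $\mathbb E[a^2h]+1/d\le1$.

(b) If $|H|^2\le2\beta n$, $\beta\ge1$ and $S\ge2\sqrt\beta$, then
$$\tfrac14\mathbb E[a^2h;\,s\ge S+1]+\frac1{\gamma_nd}\le(n+1)^{\frac{\beta-1}2}\big(1+(S+1)^2\big)e^{(S+1)^2/2}\,\mathbb P(s\ge S).$$

*Proof.* (a) Take $\psi(\rho)=\int_0^\rho(1-t^2)^{n/2-1}dt$. Then $n\psi(1)=\gamma_n$ by (1), and
$$I_\psi=a^2h\kappa-1,\qquad\kappa=n\rho\psi+(1-\rho^2)^{n/2}.$$
Since $\kappa(0)=1$ and $\kappa'=n\psi$, we have $\kappa\ge1$. Apply Lemma 3.

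(b) Choose a smooth $g$ with $g=0$ on $[0,S]$, $g=1$ on $[S+1,\infty)$ and $0\le g'\le2$. Take $\psi=g(s)\operatorname{sgn}(\rho)|\rho|^{-\beta}/n$, so that $n\psi(1)=1$. Direct calculation and (5) give
$$I_\psi\ge h|\rho|^{1-\beta}\Big[g\Big(a^2+\frac{\beta(1-a^2)}{s^2}-\frac{\sqrt{2\beta}\,a}s\Big)-\frac{g'}s\Big(1+\frac{s^2}n\Big)\Big].$$
We have $\sqrt{2\beta}\,a/s\le a^2/2+\beta/s^2$. So for $s\ge S$ the coefficient of $g$ is at least $a^2(1/2-\beta/s^2)\ge a^2/4$. Also $|\rho|^{1-\beta}\ge1$.

On the support of $g'$ we have $S\le s\le S+1$, $g'/s\le1$ and $\rho^{-2}=1+n/s^2\le n+1$. Lemma 3 now gives the claim. ∎

## 4. Proofs of Theorems A and D

Applying (4) to two linear functions gives
$$\overline P:=\mathbb EP_x=(n+1)\Sigma-\mathbb E[xH_x^T].\tag{6}$$
By independence of $x$ and $y$,
$$\mathbb E(1-\delta)=\frac{\|\overline P\|_F^2}{n+1},\qquad \mathbb E|P_yx|^2=\operatorname{tr}(\Sigma\overline P).$$
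For minimal $X$, both quantities equal $\varepsilon$.

**Proof of Theorem A.** By (2) and $a\le1$,
$$(a^2hG-1)_+\le\gamma_na^2(h-1)+\gamma_n(1-\delta).$$
So (3) gives
$$\frac{\operatorname{Var}N(B)}{d^2}\le\gamma_n\Big(\mathbb E[a^2(h-1)]+\frac1{\gamma_nd}+\mathbb E(1-\delta)\Big).\tag{7}$$

*Part 1.* We have $\mathbb Ea^2\ge\mathbb E|Q_yx|^2=1-\varepsilon$. By Lemma 4(a), $\mathbb E[a^2(h-1)]+1/d\le\varepsilon$. Hence the right side of (7) is at most $2\gamma_n\varepsilon\le\sqrt{2\pi(n+1)}\,\varepsilon$.

*Part 2.* Take $S=2\sqrt\beta$. On $\{s\le S+1\}$ we have $h-1\le C_\beta s^2\le C'_\beta(n+1)\rho^2$. By Markov's inequality,
$$\mathbb P(s\ge S)\le(1+n/S^2)\,\mathbb E\rho^2\le\varepsilon.$$
So by Lemma 4(b), the first two terms in the bracket of (7) sum to at most $C''_\beta n^{(\beta-1)/2}\varepsilon$.

For each vector $v$, Cauchy–Schwarz gives $|\mathbb E[x\langle H_x,v\rangle]|^2\le\|\Sigma\|_{\rm op}\,\mathbb E\langle H_x,v\rangle^2$. Summing over an orthonormal basis,
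$$\|\mathbb E[xH_x^T]\|_F^2\le2\beta n\|\Sigma\|_{\rm op}\le2\beta n\sqrt{\varepsilon/(n+1)}.$$
By (6), $\mathbb E(1-\delta)\le2\varepsilon+4\beta\sqrt{\varepsilon/(n+1)}$. Substitute these bounds in (7) and use (1). ∎

**Proof of Theorem D.** Let $\Phi(\rho)=\int_0^\rho(1-t^2)^{-n/2-1}dt$ and $\psi=\Phi/h$. Then $n\rho\psi+(1-\rho^2)\psi'=1$, and $n\psi(1)=1$ by l'Hôpital's rule. Therefore
$$I_\psi=a^2h-F(\rho),\qquad F=h-n\rho\Phi.$$
Since $F(0)=1$ and $F'=-n\Phi$, we have $F=1-\sum_{j\ge1}b_j\rho^{2j}$ with all $b_j>0$. In particular $I_\psi\ge-1$. Lemmas 2 and 3 give
$$\frac{\mathbb EN^2}{d^2}\le\gamma_n\Big(\mathbb E[a^2h]+\frac1{\gamma_nd}\Big)\le\gamma_n\,\mathbb EF(\rho).$$

Let $\rho_0$ be a coordinate of a uniform point of $\mathbb S^{n+c}$. We have the Welch–Sidelnikov inequality
$$\mathbb E\rho^{2j}=|\mathbb E\,x^{\otimes2j}|^2\ge\mathbb E\rho_0^{2j},$$
because averaging a tensor over $O(D)$ does not increase its norm. Hence $\mathbb EF(\rho)\le\mathbb EF(\rho_0)$.

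The density of $\rho_0$ is proportional to $(1-t^2)^{(n+c)/2-1}$. Integration by parts gives $\mathbb E[\rho_0\Phi(\rho_0)]=\mathbb Eh(\rho_0)/(n+c)$, with no boundary terms since $c\ge1$. By (1),
$$\mathbb EF(\rho_0)=\frac c{n+c}\,\mathbb Eh(\rho_0)=\frac c{n+c}\cdot\frac{\gamma_{n+c-1}}{\gamma_{c-1}}=\frac{\gamma_c}{\gamma_{n+c}}.$$
Finally, $\mathbb P(N>0)\ge d^2/\mathbb EN^2$ by Cauchy–Schwarz. ∎

## 5. Proof of Theorem B

Write $\bar\delta=\mathbb E\delta=1-\varepsilon$. We may assume $\bar\delta\ge\delta_0>0$. The proof rests on a cancellation in $\mathbb E[a^2hG]$: the three factors contribute $\bar\delta$, $\bar\delta^{-1/2}$ and $\bar\delta^{-1/2}$. Call an event *negligible* if its probability decays faster than every power of $n$.

**Step 1: $|Q_yx|^2$ concentrates.** Fix $y$ and put $f(x)=|Q_yx|^2$. Then $|\nabla f|\le2$, and minimality gives
$$\Delta f=2\operatorname{tr}\big(Q_y(P_x-xx^T)\big)-2nf=2(n+1)(\delta-f).$$
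Let $Y=f-\bar\delta$ and $j=2\lceil\log n\rceil$. By (4),
$$\mathbb EY^j=\mathbb E[Y^{j-1}(\delta-\bar\delta)]+\frac{j-1}{2(n+1)}\mathbb E[Y^{j-2}|\nabla f|^2].$$
Hölder's inequality yields $\|Y\|_j^2\le\|Y\|_j\,\|\delta-\bar\delta\|_j+2j/n$. The hypothesis implies $\|\delta-\bar\delta\|_j\to0$, and so $\|Y\|_j\to0$.

Fix $0<\eta\le\delta_0/4$. Since $\mathbb P(|Y|>\eta)\le(\|Y\|_j/\eta)^j$, the event
$$\mathcal G=\{|\delta-\bar\delta|\le\eta,\ |f-\bar\delta|\le\eta\}$$
has negligible complement. Put
$$\theta=1-\bar\delta+2\eta\le1-\delta_0/2,\qquad S=2\sqrt{(\log n)/\delta_0},\qquad z=\sqrt n\,\rho.$$

**Step 2: $z$ is sub-Gaussian.** This step is in the spirit of Stein's method for eigenfunctions [Me1]. The function $\Lambda(t)=\mathbb Ee^{tz}$ is even and at least $1$. By (4) and (5),
$$\Lambda'(t)=t\,\mathbb E\big[|\nabla\rho|^2e^{tz}\big],\qquad|\nabla\rho|^2\le1-f.$$
In particular $\Lambda(t)\le e^{t^2/2}$. Splitting on $\mathcal G$ and using Cauchy–Schwarz, we get for $0\le t\le2S$ and large $n$
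$$\Lambda'(t)\le t\big[(1-\bar\delta+\eta)\Lambda(t)+\mathbb P(\mathcal G^c)^{1/2}e^{t^2}\big]\le\theta t\Lambda(t).$$
Here we used that $e^{t^2}$ is bounded by a fixed power of $n$. Hence
$$\Lambda(t)\le e^{\theta t^2/2}\qquad(|t|\le2S).\tag{8}$$

**Step 3: close pairs.** If $s\ge S$, then $|z|\ge S(1+S^2/n)^{-1/2}$. So (8) with $t=\pm S$ gives $\mathbb P(s\ge S)\le3e^{\theta S^2/2-S^2}$ for large $n$. Lemma 4(b) with $\beta=1$, together with $G\le\gamma_n$, gives
$$\frac1d+\mathbb E[a^2hG;\,s\ge S+1]\le C\gamma_nS^2e^{S}e^{-(1-\theta)S^2/2}\le\frac{C\gamma_nS^2e^S}n\longrightarrow0 .$$

**Step 4: the remaining pairs.** On $\{s<S+1\}$ we have $h\le(1+o(1))e^{z^2/2}$ and $a^2=(1+o(1))f$. There $a^2hG$ is bounded by a power of $n$, so $\mathcal G^c$ contributes $o(1)$. On $\mathcal G\cap\{s<S+1\}$, (2) gives
$$a^2G\le(1+o(1))\frac{\bar\delta+\eta}{\sqrt{\bar\delta-\eta}}.$$
Let $\xi$ be an independent standard normal variable. Uniformly for $|z|\le S+1$,
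$$\mathbb E_\xi[e^{\xi z};|\xi|\le2S]=e^{z^2/2}\,\mathbb P_\xi(|\xi+z|\le2S)=(1-o(1))e^{z^2/2}.$$
Therefore, by (8),
$$\mathbb E[e^{z^2/2};\,s<S+1]\le(1+o(1))\,\mathbb Ee^{\theta\xi^2/2}=\frac{1+o(1)}{\sqrt{\bar\delta-2\eta}}.$$

Combining Steps 3 and 4 with (3),
$$\frac{\mathbb EN^2}{d^2}\le\frac{\bar\delta+\eta}{\bar\delta-2\eta}+o(1)\le1+\frac{6\eta}{\delta_0}+o(1).$$
Let $\eta\to0$. ∎

## 6. Determinantal and Segre varieties

Let $X$ be the set of $p\times q$ matrices of rank $r$ and Frobenius norm one, where $1\le r<p\le q$. Then $n+1=r(p+q-r)$ and $\varepsilon=(n+1)/(pq)$. The set $\overline X\setminus X$ is empty for $r=1$, and otherwise has codimension $p+q-2r+1\ge3$.

If $x$ has column space $U$ and row space $V$, then $Q_x$ projects onto $U^\perp\otimes V^\perp$. Left multiplication by the reflection in $U$ preserves $X$, fixes $x$, and acts as $-1$ on this normal space. It must fix $H_x$, so $H_x=0$. This minimality is well known; see [Ko].

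Let $U',V'$ be the corresponding spaces for $y$. Put $\alpha=\operatorname{tr}P_U(I-P_{U'})$ and $\alpha'=\operatorname{tr}P_V(I-P_{V'})$. We have $\operatorname{tr}(Q_xQ_y)=(p-r-\alpha)(q-r-\alpha')$, and therefore
$$(n+1)\delta=\alpha(q-r)+\alpha'(p-r)-\alpha\alpha'.\tag{9}$$

**Proof of Corollary 2.** We have $1-\varepsilon=(p-r)(q-r)/(pq)\ge\eta_0^2$. By invariance, $U,U',V,V'$ are independent and uniform.

The right side of (9) is affine in each variable, with partial derivatives in $[0,q]$ and $[0,p]$. Since $n+1\ge rq$,
$$|\delta-\mathbb E\delta|\le\big(|\alpha-\mathbb E\alpha|+|\alpha'-\mathbb E\alpha'|\big)/r.$$

An $L$-Lipschitz function on $SO(p)$, for the Frobenius metric, deviates from its mean by $t$ with probability at most $2e^{-c_0pt^2/L^2}$, where $c_0>0$ is absolute [Me2, Theorem 5.17]. Fix $U'$ and write $U=OU'$. Then $\alpha=\|(I-P_{U'})OP_{U'}\|_F^2$ is $2\sqrt r$-Lipschitz in $O$. The same argument applies to $\alpha'$. Hence
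$$\mathbb P(|\delta-\mathbb E\delta|>\eta)\le4e^{-c_0\eta^2rp/16}.$$
Since $\log n\le2\log q=o(rp)$, Theorem B applies and proves part 1.

For part 2, apply part 1 to rank $2r$, where $n=2r(p+q-2r)-1\ge m$. With probability tending to one, the kernel contains a matrix of rank $2r$. Such a matrix is the difference of two distinct matrices of rank $r$. ∎

**Proof of Theorem C.** Now $r=1$ and $n=m+k-2$. Write $x=v\otimes w$ and $y=v'\otimes w'$ with unit vectors. The pair $t_1=\langle v,v'\rangle$, $t_2=\langle w,w'\rangle$ has density
$$f(t)=c_mc_k(1-t_1^2)^{(m-3)/2}(1-t_2^2)^{(k-3)/2},\qquad c_j=\gamma_{j-2}/\pi\le\sqrt j.$$
We have $\rho=t_1t_2$ and $a^2=\alpha\alpha'/(1-\rho^2)$, where $\alpha=1-t_1^2$ and $\alpha'=1-t_2^2$. Thus $\alpha\alpha'\le a^2\le\min(\alpha,\alpha')$, and (9) gives $(n+1)\delta\ge(n-1)a^2$. By (2),
$$G\le\frac{1+O(1/k)}a\Big(1+\min\Big\{1,\frac4{ka^2}\Big\}\Big).\tag{10}$$

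Substitute $t_1=z_1/\sqrt{1-z_2^2}$ and $t_2=z_2/\sqrt{1-z_1^2}$. This maps the open unit disc bijectively onto $(-1,1)^2$. With $b=\sqrt{(1-z_1^2)(1-z_2^2)}$, direct calculation gives
$$1-t_i^2=(1-\rho^2)(1-z_i^2),\qquad a^2=1-z_1^2-z_2^2=(1-\rho^2)b^2,\qquad dt=\frac{1-\rho^2}b\,dz.$$
All powers of $1-\rho^2$ cancel, leaving
$$a^2h\,f(t)\,dt=b\,f(z)\,dz.$$

Since $b^2=a^2+z_1^2z_2^2$, we have $b/a\le1+(b/a)\min\{1,z_2^2/a^2\}$. Put $\zeta=\sqrt{z_2^2+4/k}$. Because $f$ is a probability density, (10) gives
$$\mathbb E[a^2hG]\le(1+O(1/k))(1+2J),\qquad J=\int_{\rm disc}\frac ba\min\Big\{1,\frac{\zeta^2}{a^2}\Big\}f(z)\,dz.$$
The mean of $\zeta^2$ under $f$ is $5/k$. We bound $J$ on three regions.

- **$z_2^2\ge\frac14$.** Here $bf\le k(3/4)^{(k-2)/2}$, while $\int_{\rm disc}a^{-1}dz=2\pi$. The contribution is exponentially small in $k$.
- **$z_2^2<\frac14$ and $z_1^2\le\frac12$.** Here $a\ge\frac12$, so the contribution is at most $40/k$.
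- **$z_2^2<\frac14$ and $z_1^2>\frac12$.** Here $c_m(1-z_1^2)^{(m-2)/2}\le2$. For fixed $z_2$ we have $|dz_1|\le\sqrt2\,a\,|da|$, and $\int_0^\infty\min\{1,\zeta^2/a^2\}\,da=2\zeta$. So the contribution is at most a constant times the mean of $\zeta$ under $f$, which is at most $\sqrt{5/k}$.

Thus $\mathbb E[a^2hG]\le1+O(k^{-1/2})$.

Finally, $X$ is isometric to $(\mathbb S^{m-1}\times\mathbb S^{k-1})/\pm$. Its average degree $d_{m,k}$ therefore satisfies
$$d_{m,k}=\frac{\sqrt\pi\,\Gamma(\frac{m+k-1}2)}{\Gamma(\frac m2)\Gamma(\frac k2)},\qquad d_{2,k}=\gamma_{k-1},\qquad\frac{d_{m+1,k}}{d_{m,k}}=\frac{\gamma_{m+k-2}}{\gamma_{m-1}}\ge1.\tag{11}$$
So $1/d=O(k^{-1/2})$, and (3) completes the proof. ∎

**Proof of Corollary 1.** We use [BER, Theorems 1.2 and 1.3]. They state that the rank is almost surely $\ell$ or $\ell+1$, and that the probability of rank $\ell$ equals:

- $\mathbb P(N\ge\ell_0)$, if $\ell=\ell_0$;
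- the probability that a uniform $\ell$-dimensional space of $m\times k$ matrices contains a real rank-one matrix, if $\ell>\ell_0$.

The second probability is at least $\mathbb P(N>0)$, which is $1-O(k^{-1/2})$ by Theorem C.

For $\ell=\ell_0$, use (11). For fixed $m$ it gives $d\asymp k^{(m-1)/2}$, and $d$ increases with $m$. So:

- If $m=2$, then $d\asymp\sqrt k$ and $\ell_0=k$.
- If $m=3$, then $d=k$ and $\ell_0=2k-1$.
- If $m\in\{4,5\}$, then $d\gtrsim k^{3/2}$ and $\ell_0\le5k$.
- If $m\ge6$, then $d\gtrsim k^{5/2}$ and $\ell_0\le k^2$.

In each case, Theorem C and Chebyshev's inequality give the claim. ∎

## 7. The remaining applications

**Proof of Corollary 3.** *Part 1.* The reflections in the coordinates $k+1,\dots,p$ preserve the Grassmannian. Their common fixed space in $\bigwedge^k\mathbb R^p$ is the line through the wedge $x$ of the first $k$ basis vectors. So $H_x$ is both parallel and orthogonal to $x$, and $H=0$ by homogeneity. Also, $O(p)$ acts irreducibly.

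For $k\le3$ we have $n\le3p$ and $D\ge\binom p2$. For $k\ge4$ we have $n\le p^2/4$ and $D\ge\binom p4$. In both cases Theorem A(1) gives the claim.

*Part 2.* Take $X=\{\pm\bigotimes_iv_i^{\otimes e_i}:v_i\in\mathbb S^{n_i}\}$, which is locally a product of round spheres. The rows of $A$ restrict to independent Kostlan forms. The formula for $\varepsilon$ follows from $\rho=\pm\prod_i\langle v_i,v_i'\rangle^{e_i}$ and the moments of a coordinate on a sphere.

In a factor of degree $e$, let $w\perp v$ be a unit vector. The curve
$$\big(\cos(t/\sqrt e)\,v+\sin(t/\sqrt e)\,w\big)^{\otimes e}$$
is a unit-speed geodesic. At $t=0$, its acceleration within the ambient sphere is $2/e$ times the sum of the $\binom e2$ tensors having $w$ in two slots and $v$ elsewhere. This vector has squared norm $2(1-1/e)$.

These accelerations are mutually orthogonal as $w$ runs over orthonormal tangent bases of all the factors. Hence $|H|^2\le2n$, and Theorem A(2) applies with $\beta=1$. ∎

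**Proof of Corollary 4.** Let $x=\operatorname{diag}(1,-1,0,\dots,0)/\sqrt2$. Invariance under $O(1)\times O(1)\times O(p-2)$ gives $H_x=\operatorname{diag}(h_1,h_2,h_3,\dots,h_3)$.

Let $\sigma$ swap the first two coordinates. The isometry $M\mapsto-\sigma M\sigma$ preserves $\mathcal E_p$ and fixes $x$, which forces $h_2=-h_1$ and $h_3=0$. So $H_x$ is parallel to $x$, hence zero, and $\mathcal E_p$ is minimal.

The group $O(p)$ acts irreducibly, with $n=2p-3$ and $D=(p-1)(p+2)/2$. Thus $\varepsilon=4/(p+2)$, and Theorem A(1) gives the variance bound.

The parametrization by $(v,w)$ is four-to-one. Moving $v$ or $w$ out of their common plane at unit speed moves $x$ at unit speed. Rotating within the plane moves $x$ at speed $2$. These directions are mutually orthogonal, so
$$d=\frac24\cdot\frac{\operatorname{vol}\mathbb S^{p-1}\,\operatorname{vol}\mathbb S^{p-2}}{\operatorname{vol}\mathbb S^{2p-3}}=2^{p-2}.$$

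The identification for $p=4$ is from [FKO]. For imaginary quaternions $u,v$, send $u\otimes v$ to the operator $z\mapsto uz\bar v/2$. This is an isometry from $\mathbb R^{3\times3}$ onto the traceless symmetric $4\times4$ matrices, equivariant for $SO(4)\to SO(3)\times SO(3)$. It sends the essential matrix $\operatorname{diag}(1,1,0)$ to $\operatorname{diag}(1,0,0,-1)$, and hence the essential variety to $\mathcal E_4$. Theorem D with $n=5$ and $c=3$ gives
$$\mathbb P(N>0)\ge\frac{\gamma_8}{\gamma_5\gamma_3}=\frac{128/35}{(15\pi/16)(3\pi/4)}=\frac{8192}{1575\pi^2}.\qquad∎$$

## References

[AADL] D. Armentano, J.-M. Azaïs, F. Dalmao, J. R. León, *Central limit theorem for the number of real roots of Kostlan Shub Smale random polynomial systems*, arXiv:1801.06331.

[AW] J.-M. Azaïs, M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.

[BER] P. Breiding, S. Eggleston, A. Rosana, *Typical ranks of random order-three tensors*, arXiv:2407.08371.

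[BF] G. Bergqvist, P. J. Forrester, *Rank probabilities for real random $N\times N\times2$ tensors*, arXiv:1106.5581.

[BFSS] P. Breiding, S. Fairchild, P. Santarsiero, E. Shehu, *Average degree of the essential variety*, arXiv:2212.01596.

[EK] A. Edelman, E. Kostlan, *How many zeros of a random polynomial are real?*, Bull. Amer. Math. Soc. 32 (1995).

[ENP] Y. C. Eldar, D. Needell, Y. Plan, *Uniqueness conditions for low-rank matrix recovery*, Appl. Comput. Harmon. Anal. 33 (2012).

[FKO] G. Fløystad, J. Kileel, G. Ottaviani, *The Chow form of the essential variety in computer vision*, J. Symbolic Comput. 86 (2018).

[FM] P. J. Forrester, A. Mays, *Pfaffian point process for the Gaussian real generalised eigenvalue problem*, Probab. Theory Related Fields 154 (2012).

[Ko] K. Kozhasov, *On minimality of determinantal varieties*, Linear Algebra Appl. 626 (2021).

[Li] Z. Li, *Resolution of Vinzant's conjecture on phase retrieval injectivity*, arXiv:2606.17922.

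[LP] T. Letendre, M. Puchol, *Variance of the volume of random real algebraic submanifolds II*, Indiana Univ. Math. J. 68 (2019).

[Me1] E. Meckes, *On the approximate normality of eigenfunctions of the Laplacian*, Trans. Amer. Math. Soc. 361 (2009).

[Me2] E. Meckes, *The Random Matrix Theory of the Classical Compact Groups*, Cambridge University Press, 2019.

[Si] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

[ST] M. Stecconi, A. P. Todino, *Statistics on Yau's conjecture: Variance asymptotics*, arXiv:2607.09946.

[Su] E. Subag, *Concentration for the zero set of large random polynomial systems*, arXiv:2303.11924.

[Ws] M. Wschebor, *On the Kostlan–Shub–Smale model for random polynomial systems. Variance of the number of roots*, J. Complexity 21 (2005).

[Xu] Z. Xu, *The minimal measurement number for low-rank matrix recovery*, Appl. Comput. Harmon. Anal. 44 (2018).

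[YC] Y. Yomdin, G. Comte, *Tame Geometry with Application in Smooth Analysis*, Lecture Notes in Math. 1834, Springer, 2004.
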